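\documentclass[11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\osc}{osc}

\title{Exactly self-similar mixing:\\ the optimal rate and the sharp Sobolev threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study solutions of the continuity equation on the two-dimensional torus which reproduce their initial datum exactly at finer and finer scales, under a divergence-free velocity field bounded in $W^{s,p}$ uniformly in time. For $s>1$, Alberti, Crippa and Mazzucato obtained such solutions with polynomial decay of the mixing scale, assuming that the first step of the evolution exists. We settle the case $s>1$ for all $p$. If $s<1+2/p$, there are exactly self-similar solutions with exponential decay, which is optimal, and the velocity field can be taken periodic in time. If $s\geq 1+2/p$, and in particular under bounded palenstrophy, not even the first step exists, for any non-constant bounded datum. The second statement follows from an ergodicity theorem for self-coverings of the torus with constant Jacobian.
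\end{abstract}

\section*{Introduction}

Let $\rho$ be a bounded scalar with zero average on $\T^2=\R^2/\Z^2$, transported by a divergence-free velocity field $u$:
\begin{equation}\label{e:cont}
\partial_t\rho+{\rm div}\,(u\rho)=0,\qquad \rho(0,\cdot)=\bar\rho .
\end{equation}
Its \emph{functional mixing scale} is $\|\rho(t,\cdot)\|_{\dot H^{-1}}$. When $\rho=\pm1$, its \emph{geometric mixing scale} is the infimum of the radii $r$ such that each of the two values occupies at least a fixed fraction $\kappa\in(0,1/2)$ of every ball of radius $r$. We are concerned with the following class of solutions.

\begin{definition}\label{d:ss}
Fix an integer $m\geq2$. A solution of \eqref{e:cont} with $\bar\rho\neq0$ is \emph{self-similar} if there are times $0=T_0<T_1<\dots$ such that $\rho(T_n,x)=\bar\rho(m^nx)$ for every $n$.
\end{definition}

The functional mixing scale at time $T_n$ is $m^{-n}$ times the initial one. Given the constraint that $u$ be bounded in $W^{s,p}(\T^2)$ uniformly in time, we ask whether self-similar solutions exist and how slowly $T_n$ can grow. The following is known.

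\begin{itemize}
\item[(a)] If $u$ is bounded in $W^{1,p}$ with $p>1$, the mixing scales decay at most exponentially \cite{cdl,ikx,seis}. By Sobolev embedding this applies whenever $s>1$.

\item[(b)] Alberti, Crippa and Mazzucato \cite[Assumption~3 and Theorem~4]{acm} assume that some field bounded in $W^{s,p}$ carries $\bar\rho$ into $\bar\rho(m\,\cdot)$, and iterate rescaled copies of it. They obtain self-similar solutions with perfect mixing in finite time for $s<1$, exponential decay for $s=1$, and decay like $t^{-1/(s-1)}$ for $s>1$. They verify the assumption by a pinching construction with a non-Lipschitz field, carried out in \cite{acm2}. Their Lipschitz examples are only quasi-self-similar. Crippa and Schulze \cite{cs} showed that, for $s>1$, flows acting inside smaller and smaller cells cannot exceed a polynomial rate.

\item[(c)] Elgindi and Zlato\v s \cite{ez}, using the rotation of a square found by Yao and Zlato\v s \cite{yz}, realized a folded baker's map by a time-periodic field in $W^{s,p}$ for $s<\frac{\sqrt5-1}{2}+\frac1p$. On suitable data depending on one variable, this map gives self-similar solutions with exponential decay. To our knowledge this is the largest range in which such solutions were available for $s>1$.

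\item[(d)] Without self-similarity, exponential mixing is compatible with much more regularity. It holds for random fields that are smooth in space \cite{bczg,coop}, for time-periodic Lipschitz fields \cite{mhsw,elm}, and for a smooth steady field in three dimensions \cite{jz}.
\end{itemize}

In this note we show that polynomial decay is never the optimal self-similar rate. For $1<s<1+2/p$ there are self-similar solutions with $T_n=n$, which matches the lower bound in~(a). For $s>1$ and $s\geq1+2/p$ the assumption in~(b) is never satisfied, however irregular the datum. This includes the palenstrophy constraint $s=p=2$. The full statement is Theorem~\ref{t:main}. It decides the existence of self-similar solutions for every pair $(s,p)$ except the Lipschitz pair $(1,\infty)$, which we leave open.

The construction, in Section~\ref{s:constr}, follows the scheme in~(c). The new ingredient is a profile at the corners of the square which removes the singularities along its sides. The larger part of the note, Sections~\ref{s:map}--\ref{s:non}, is devoted to non-existence. A self-similar datum is an invariant function of a self-covering of $\T^2$, and we prove that this map is ergodic. Its topological transitivity is due to Andersson \cite{and}, and ergodicity is known for particular families of such maps, see \cite{acs}. We use Franks' semiconjugacy \cite{franks} and a Hopf argument based on topological crossings, an idea which appears in \cite{rrtu}. The curves that we cross play the role of Pesin's unstable manifolds \cite{bp}. For $s=1+2/p$ the flow need not be Lipschitz, so we construct them directly. Lyapunov exponents of Sobolev flows are also studied in \cite{bcj}.

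\section{A self-similar construction with exponential rate}\label{s:constr}

Let $s<1+2/p$, and fix $\beta\in(0,1)$ with $s<\beta+2/p$. The lines $x_i\in\frac12\Z$ divide the plane into \emph{cells}, one of which is $Q_0=(0,\frac12)^2$.

\begin{lemma}\label{l:rot}
There is a $\Z^2$-periodic function $\psi$, odd in each variable, smooth outside $\frac12\Z^2$ and homogeneous of degree $1+\beta$ around each point of this set, such that the flow $X_t$ of $b=\nabla^\perp\psi$ satisfies
\[
X_1(x_1,x_2)=(\tfrac12-x_2,\;x_1)\quad\text{on }Q_0 .
\]
Moreover $|DX_t|\leq C\eta^{-C}$ for $|t|\leq1$ at the points with distance at least $\eta$ from the boundaries of the cells.
\end{lemma}

\begin{proof}
Consider the smooth curves $\Gamma$ in the quadrant $\{X,Y>0\}$ which are graphs with negative slope, are symmetric about the diagonal, and coincide with $Y=X^{-\beta}$ for large $X$. For large $L$, the part of $[0,L]^2$ below $\Gamma$ has area
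\begin{equation}\label{e:area}
\frac{2L^{1-\beta}}{1-\beta}+c(\Gamma),
\end{equation}
with $c(\Gamma)$ independent of $L$. The curve $\Gamma_0=\{\max(X,Y)^\beta\min(X,Y)=1\}$ has $c=1-\frac2{1-\beta}<0$, and $c$ stays negative if its corner is slightly rounded. A curve above $\Gamma_0$ through $(L_0,L_0)$ has $c\geq L_0^2-\frac{2}{1-\beta}L_0^{1-\beta}$, which is positive for large $L_0$. Written as graphs of $X+Y$ over $X-Y$, our curves form a convex set on which $c$ is affine. We can therefore fix $\Gamma$ with $c(\Gamma)=0$.

Let $H$ be homogeneous of degree $1+\beta$ and equal to $1$ on $\Gamma$. It is symmetric and smooth in the open quadrant, both its partial derivatives are positive there, and $H=X^\beta Y$ in a sector along the $X$-axis. Take $a$ smooth on $[0,\frac12]$ and symmetric about $\frac14$, with $a(t)=t$ on $[0,\frac18]$, $a'>0$ on $[0,\frac14)$ and $a''(\frac14)<0$. Set
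\[
\psi_0(x)=H(a(x_1),a(x_2)),\qquad A(\tau)=|\{x\in Q_0:\psi_0(x)<\tau\}| .
\]
The only critical point of $\psi_0$ in $Q_0$ is a non-degenerate maximum at the centre. The other level sets are closed star-shaped curves, invariant under the quarter turn of $Q_0$. By the coarea formula and the Morse lemma, $A$ is smooth with $A'>0$ on $(0,\max\psi_0]$.

For small $\tau$ the function $A$ is \emph{linear}. Indeed, by scaling, the square $[0,\frac18]^2$ contributes $\tau^{2/(1+\beta)}$ times \eqref{e:area} with $L=\frac18\tau^{-1/(1+\beta)}$. This is a multiple of $\tau$ because $c(\Gamma)=0$. Outside the four corner squares, $\{\psi_0<\tau\}$ consists of four copies of $\{\frac18<x_1<\frac38,\ 0<a(x_1)^\beta x_2<\tau\}$.

Put $\psi=\pm A(\psi_0)/4$ and extend it by odd reflections. Near $\partial Q_0$ it is a constant multiple of $\psi_0$. Hence it is homogeneous near the corners, and linear in the normal variable near every other boundary point. This gives the stated regularity. The period of a closed orbit is the modulus of the derivative of the enclosed area with respect to $\psi$, so all orbits in $Q_0$ other than the centre have period $4$. The quarter turn commutes with the flow and acts on each of them with order $4$. It therefore equals $X_1$ for one choice of the sign.

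At small distance $r$ from a corner we have $|b|\simeq r^\beta$ and $|\nabla b|\lesssim r^{\beta-1}$, and the orbits are monotone graphs. An orbit starting at distance at least $\eta$ from $\partial Q_0$ has $|\psi|\gtrsim\eta^{1+\beta}$, so $r\gtrsim\eta$ along it. Thus $\int|\nabla b|\,dt\lesssim\log(1/\eta)$ over one period, and Gronwall's lemma gives the last claim.
\end{proof}

The field $b$ is smooth except at finitely many points of $\T^2$, where it is homogeneous of degree $\beta$. Hence $b\in W^{s,p}\cap W^{1,1}$. With $B=\diag(m,1)$ we define a $1$-periodic divergence-free field by
\[
u(t,x)=2b(x)\quad\text{for }0\leq t<\tfrac12,\qquad
u(t,x)=-2B^{-1}b(Bx)\quad\text{for }\tfrac12\leq t<1 .
\]
A reparametrization of the two half periods makes it smooth in time, if desired. Bounded solutions of \eqref{e:cont} are unique and are transported by the flow \cite{dpl}. The flow at time $1$ is $\phi=B^{-1}X_{-1}BX_1$.

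Write $\langle t\rangle={\rm dist}(t,\Z)$. The flow $X_t$ commutes with the reflections in the sides of the cells, so
\[
\langle (X_1x)_2\rangle=\langle x_1\rangle,\qquad \langle (X_{-1}x)_1\rangle=\langle x_2\rangle\qquad\text{a.e.}
\]
Since $B$ does not change the second coordinate, it follows that $\langle m\phi_1(x)\rangle=\langle x_1\rangle$. Let $\bar\rho(x)=f(x_1)$, where $f$ is bounded, even, $1$-periodic and has zero average. By induction,
\[
\rho(n,x)=f(m^nx_1),\qquad \rho(n+\tfrac12,x)=f(m^nx_2).
\]

It remains to consider the intermediate times. Let $t_0\in\{n,n+\frac12\}$ and $t_0\leq t\leq t_0+\frac12$, and let $Y$ be the flow from $t_0$ to $t$. For $g\in H^1$ we have $\int\rho(t)g=\int\rho(t_0)\,g\circ Y$. We split the last integral by a cut-off at distance $\eta$ from the boundaries of the cells, or of their preimages under $B$ in the second half period. Lemma~\ref{l:rot} gives
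\[
\|\rho(t,\cdot)\|_{\dot H^{-1}}\leq C\|f\|_\infty\big(\eta^{-C}m^{-n}+\eta^{1/2}\big),
\]
and we take for $\eta$ a small power of $m^{-n}$. We have obtained the following.

\begin{theorem}\label{t:exist}
Let $s<1+2/p$ and $m\geq2$. There is a time-periodic divergence-free field, bounded in $W^{s,p}(\T^2)$, such that every bounded even datum $\bar\rho=f(x_1)$ with zero average satisfies
\[
\rho(n,x)=\bar\rho(m^nx)\quad(n=0,1,\dots),\qquad
\|\rho(t,\cdot)\|_{\dot H^{-1}}\leq Ce^{-ct}\|\bar\rho\|_\infty\quad(t\geq0).
\]
\end{theorem}

\begin{remark}
For $f(x_1)={\rm sign}\cos2\pi x_1$ the geometric mixing scale also decays exponentially. Indeed, testing against a smoothed indicator function of a ball shows that it is at most $C_\kappa\|\rho(t,\cdot)\|_{\dot H^{-1}}^{1/2}$. There is no conflict with \cite{cs}: the scalar is rescaled at each step, but the velocity field is not.
\end{remark}

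\section{The map associated with a self-similar step}\label{s:map}

From now on $s>1$, $s\geq1+2/p$, and $u$ is a divergence-free field bounded in $W^{s,p}(\T^2)$ for $0\leq t\leq1$. We regard its flow $X_t$ as a map of $\R^2$ and set $\Phi=mX_1$.

\begin{lemma}\label{l:reg}
The map $\Phi$ is a homeomorphism which multiplies areas by $m^2$, with $\det D\Phi=m^2$ a.e.\ and $\Phi(x+k)=\Phi(x)+mk$ for $k\in\Z^2$. All its iterates belong to $W^{1,\nu}_{\rm loc}$ for every $\nu<\infty$. Moreover, for some $q>2$,
\begin{equation}\label{e:besov}
\int_{\T^2}\int_{|y-x|\leq r}|D\Phi(x)-D\Phi(y)|^q\,dy\,dx\leq Cr^{7/2},\qquad 0<r\leq10 .
\end{equation}
\end{lemma}

\begin{proof}
By Sobolev embedding, $\nabla u$ is bounded in $W^{2/q_0,q_0}$ for some $q_0\in(2,\infty)$. In particular $u$ is log-Lipschitz, and
\begin{equation}\label{e:gagl}
\iint_{|x-y|\leq r}|\nabla u(t,x)-\nabla u(t,y)|^{q_0}\leq Cr^4 .
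\end{equation}
Bernstein's inequality and H\"older's inequality on the dyadic blocks give $\|\nabla u\|_{L^\nu}\leq C\nu^{1-1/q_0}$. Hence $\int e^{\nu|\nabla u|}\,dx\leq C_\nu$ for every $\nu$.

It suffices to prove uniform estimates for the flows of the mollified fields, which converge uniformly to $X_t$. Let $G(x)=\exp\int_0^1|\nabla u(t,X_tx)|\,dt$. Then $|DX_t|\leq G$, and $G$ is bounded in every $L^\nu$ by Jensen's inequality. With H\"older's inequality this gives the claim on the iterates. It also shows that $X_t$ is bounded in $C^{0,\theta}$ for every $\theta<1$. By Gronwall's lemma,
\[
|DX_1(x)-DX_1(y)|\leq G(x)G(y)\int_0^1|\nabla u(t,X_tx)-\nabla u(t,X_ty)|\,dt .
\]
For $q<q_0$ we apply H\"older's inequality, change variables by $X_t$, and use \eqref{e:gagl} at radius $Cr^\theta$. This bounds the left side of \eqref{e:besov} by $Cr^{4\theta q/q_0}$. Take $\theta$ close to $1$ and $q$ close to $q_0$.
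\end{proof}

The map $\Phi$ induces a covering $F:\T^2\to\T^2$ of degree $m^2$, which preserves Lebesgue measure. Since $\rho(1,X_1x)=\bar\rho(x)$,
\begin{equation}\label{e:inv}
\rho(1,x)=\bar\rho(mx)\ \text{ a.e.}\qquad\Longleftrightarrow\qquad\bar\rho\circ F=\bar\rho\ \text{ a.e.}
\end{equation}
Our aim is therefore to show that $F$ is ergodic. We will use only the conclusions of Lemma~\ref{l:reg}, and we first draw two consequences from them.

\medskip\noindent\emph{Small scales.} Let $\alpha=1/(4q)$. For a closed dyadic square $Q$ of side $r\leq1$, let $\osc(Q)^q$ be the average of $|D\Phi(x)-D\Phi(y)|^q$ over $5Q\times5Q$. Call $Q$ \emph{bad} if $\osc(Q)>r^\alpha$. By \eqref{e:besov}, the sum of $\osc(Q)^q$ over the squares of side $r$ in $\T^2$ is at most $Cr^{-1/2}$. So at most $Cr^{-3/4}$ of them are bad, and
\begin{equation}\label{e:sides}
\sum_{Q\subset\T^2\ {\rm bad}}{\rm side}(Q)<\infty .
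\end{equation}
For $\ell\leq1$, call a point \emph{$\ell$-good} if it lies in no bad square of side at most $\ell$. The other points of $\T^2$ have measure at most $C\ell^{5/4}$.

If $x$ is $\ell$-good, the averages of $D\Phi$ on $5Q$, for $Q\ni x$ of side $r\leq\ell$, converge with error $Cr^\alpha$ to a limit. We take this limit as the value $D\Phi(x)$. Morrey's inequality on $5Q$ then gives, for all $y$ with $|y-x|\leq\ell$,
\begin{equation}\label{e:taylor}
|\Phi(y)-\Phi(x)-D\Phi(x)(y-x)|\leq C|y-x|^{1+\alpha}.
\end{equation}
If $y$ is $\ell$-good as well, comparison of the averages gives
\begin{equation}\label{e:holder}
|D\Phi(y)-D\Phi(x)|\leq C|y-x|^\alpha .
\end{equation}

\medskip\noindent\emph{Large scales.} The maps $h_n=m^{-n}\Phi^n$ are area-preserving homeomorphisms of $\R^2$. Since $\Phi(x)-mx$ is bounded, $|h_{n+1}-h_n|\leq Cm^{-n}$. Thus $h_n$ converges uniformly to a continuous map $h$. This map preserves Lebesgue measure, is at bounded distance from the identity, and satisfies $h\circ\Phi=mh$.

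The preimage under $h$ of a closed segment $S$ is non-empty and connected. Indeed, let $S_n$ be the closed neighbourhood of $S$ of radius $\sum_{j\geq n}\|h_{j+1}-h_j\|_\infty$. Then $h^{-1}(S)$ is the decreasing intersection of the compact connected sets $h_n^{-1}(S_n)$.

Let $V=\bigcup_nm^{-n}\Z^2$, a dense subgroup of $\R^2$. For $v\in m^{-n}\Z^2$ set $g_v(x)=h_n^{-1}(h_n(x)+v)$. Because $\Phi(x+k)=\Phi(x)+mk$, this homeomorphism does not depend on the admissible $n$. Hence
\begin{equation}\label{e:deck}
h_n\circ g_v=h_n+v\quad\text{whenever }v\in m^{-n}\Z^2,\qquad h\circ g_v=h+v .
\end{equation}

\section{Curves inside an invariant set}\label{s:curves}

We identify subsets of $\T^2$ with periodic subsets of $\R^2$.

\begin{proposition}\label{p:curves}
Let $E$ be a Borel set of positive measure with $F^{-1}E=E$ up to a null set. There is a non-zero finite measure $\mu$, carried by a compact set of injective $1$-Lipschitz curves $\gamma:[0,1]\to\R^2$, such that:
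\begin{itemize}
\item[(i)] the image of $\mu\otimes dt$ under $(\gamma,t)\mapsto\gamma(t)$ is at most ${\bf 1}_E\,dx$;
\item[(ii)] $h\circ\gamma$ is non-constant for $\mu$-a.e.\ $\gamma$.
\end{itemize}
\end{proposition}

\begin{proof}
The curves will be limits of images of very short segments under $F^N$, as $N\to\infty$.

\smallskip\noindent\emph{Step 1: coordinates along orbits.}
Consider the natural extension of $F$, that is, the space of orbits $(x_j)_{j\in\Z}$ with the shift-invariant probability $\mathbb P$ under which each $x_j$ is uniformly distributed. Let $A_j$, $j\in\Z$, be the derivative cocycle from time $0$ to time $j$. It has $\det A_j=m^{2j}$, and $\log\|A_1^{\pm1}\|$ is integrable. By Oseledets' theorem \cite{bp}, for a.e.\ orbit there are $\hat\chi\geq0$ and a basis $\xi_+,\xi_-$ such that
\[
\tfrac1j\log|A_j\xi_\pm|\to\log m\pm\hat\chi\qquad\text{as }|j|\to\infty .
\]
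Fix $\chi$ in the essential range of $\hat\chi$ on $\{x_0\in E\}$. Fix $0<\eps<\alpha/20$, with $\eps<\chi$ if $\chi>0$. Put
\[
\lambda_1=\log m+\chi,\quad\lambda_2=\log m-\chi,\quad
\Lambda=\diag(e^{\lambda_1},e^{\lambda_2}),\quad L_j=A_j\,(\xi_+,\xi_-)\,\Lambda^{-j}.
\]
Then $DF(x_j)=L_{j+1}\Lambda L_j^{-1}$, and $\det L_j$ is independent of $j$. We restrict to $|\hat\chi-\chi|<\eps/2$ and apply the Borel--Cantelli lemma to the good points. This gives a number $M$ and a set $\Omega$ of orbits in $E$, with $\mathbb P(\Omega)>0$, on which
\begin{equation}\label{e:block}
\|L_j^{\pm1}\|\leq Me^{\eps|j|}\quad\text{and}\quad x_j\text{ is }M^{-1}e^{-\eps|j|}\text{-good}\qquad\text{for all }j\in\Z .
\end{equation}
Constants may depend on these choices, but not on the integers $N,n$ below.

Let $N$ be large. For each orbit in $\Omega$, one of the two coordinate vectors $e$ is such that $z=L_{-N}^{-1}e$ has slope $|z_2/z_1|\leq Ce^{2\eps N}$. Fix $e$ which works for at least half of $\Omega$, and put $\eta=\mathbb P(\Omega)/6$. The points $y=x_{-N}$ of these orbits contain a compact set $S_N\subset E$ with $|S_N|\geq2\eta$. For such an orbit let
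\[
w_j=\frac{DF^{N+j}(y)e}{|DF^N(y)e|}=\frac{L_j\Lambda^{N+j}z}{|L_0\Lambda^Nz|},\qquad -N\leq j\leq0 .
\]
If $\chi>0$, the slope of $\Lambda^{N+j}z$ is at most $Ce^{2\eps N-2\chi(N+j)}\leq Ce^{2\eps|j|}$. In particular, the slope of $L_0^{-1}w_0$ tends to $0$ uniformly as $N\to\infty$. If $\chi=0$, then $\Lambda$ is scalar. In both cases
\begin{equation}\label{e:w}
C^{-1}e^{\lambda_1j-\eps|j|}\leq|w_j|\leq Ce^{\lambda_1j+3\eps|j|}.
\end{equation}

\smallskip\noindent\emph{Step 2: segments.}
Let $\delta>0$ be small and independent of $N$. To $y\in S_N$ associate a dyadic interval $I(y)\ni y$ on the line through $y$ in direction $e$, with
\[
\delta/2<|I(y)|\,|DF^N(y)e|\leq\delta .
\]
By \eqref{e:w} with $j=-N$, these lengths tend to $0$ uniformly as $N\to\infty$. The maximal segments among the $I(y)$ do not overlap and cover $S_N$. We keep only those in which $S_N$ has relative length at least $\eta$. Their union has area at least $\eta$.

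\smallskip\noindent\emph{Step 3: distortion.}
Let $I=I(y)$ be such a segment, parametrized affinely by $[0,1]$, and let $I_j$ be the curve $F^{N+j}\circ I$. Since $\lambda_1-3\eps\geq\frac12$, by \eqref{e:w} we can fix $C_0$ so that
\[
2\delta|w_j|\leq\ell_j:=C_0\delta e^{-|j|/2}.
\]
Let $-N\leq i\leq0$, and suppose that $I_j$ consists of $\ell_j$-good points for all $-N\leq j<i$. By \eqref{e:taylor}, $F^{N+i}$ is then differentiable at every $y'\in I$. We claim that $w_i'=DF^{N+i}(y')e/|DF^N(y)e|$ satisfies
\begin{equation}\label{e:dist}
|w_i'-w_i|\leq C\delta^\alpha|w_i|\leq\tfrac12|w_i|,
\end{equation}
with $C$ independent of $\delta$. In particular, $I_i$ has speed at most $\ell_i$.

We argue by induction on $i$. With $y'_j=F^{N+j}y'$ we have
\[
w_i'-w_i=\sum_{j=-N}^{i-1}L_i\Lambda^{i-j-1}L_{j+1}^{-1}\big(DF(y_j')-DF(x_j)\big)w_j' .
\]
The inductive hypothesis gives $|y_j'-x_j|\leq\ell_j$ and $|w_j'|\leq2|w_j|$. By \eqref{e:holder}, \eqref{e:block} and \eqref{e:w}, the $j$-th term is at most $Ce^{6\eps|j|}\ell_j^\alpha|w_i|$. Since $6\eps<\alpha/2$, summation gives \eqref{e:dist}.

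Now discard $I$ if, for some $i<0$, the curve $I_i$ meets a bad square $Q$ of side $r\leq\ell_i$. At the first such $i$ the speed bound holds, so $F^{N+i}$ maps at least a fraction $r/(2\ell_i)$ of $I$ into $3Q$. As $F$ preserves measure, the segments discarded because of a given pair $(i,Q)$ cover an area at most $18\ell_ir$. By \eqref{e:sides}, the total discarded area is at most $C\delta\leq\eta/2$.

For each remaining segment, let $\gamma_I$ be the lift of $I_0$ starting in $[0,1)^2$. By \eqref{e:dist},
\begin{equation}\label{e:bilip}
\tfrac14\delta|t-t'|\leq|\gamma_I(t)-\gamma_I(t')|\leq2\delta|t-t'|,
\end{equation}
and all chords and tangents of $\gamma_I$ make angles at most $C\delta^\alpha$ with each other.

Call a point $x$ of $\gamma_I$ \emph{marked} if it is the image of a point of $I\cap S_N$. Each marked point has its own orbit in $\Omega$, with matrices $L_j$, and its vector $w_0$ is tangent to $\gamma_I$. We fix $\delta$ so small that, if $\chi>0$ and $N$ is large, each of these matrices $L_0^{-1}$ maps all chords of $\gamma_I$ into the cone of slopes at most $1$.

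\smallskip\noindent\emph{Step 4: the curves spread out in the plane.}
We claim that $\diam\Phi^n\gamma_I\to\infty$ as $n\to\infty$, uniformly in $I$ and in large $N$. Let $n$ be large and $\varrho=e^{-3\eps n/\alpha}$. For a marked point $x$ define
\[
U(x)=\{x'\in\R^2:\ |\Phi^jx'-\Phi^jx|\leq\varrho\ \text{ for }0\leq j\leq n\}.
\]
Write $\zeta_j=L_j^{-1}(\Phi^jx'-\Phi^jx)$. If $0\leq j<n$ and $|\Phi^jx'-\Phi^jx|\leq2\varrho$, then \eqref{e:taylor} and \eqref{e:block} give
\begin{equation}\label{e:lin}
|\zeta_{j+1}-\Lambda\zeta_j|\leq Ce^{2\eps n}\varrho^\alpha|\zeta_j|=Ce^{-\eps n}|\zeta_j| .
\end{equation}

We first bound the area of $U(x)$ from below. Let $k=n$ if $\lambda_2\geq0$, and $k=\lfloor\lambda_1n/(\lambda_1-\lambda_2)\rfloor$ otherwise, so that $-\lambda_2k\leq\lambda_1(n-k)$. Consider the connected set of the points $x'$ with
\[
|\zeta_k|\leq\varrho\,e^{-2\eps n}e^{-\lambda_1(n-k)} .
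\]
It contains $x$. Suppose that one of its points satisfies $|\Phi^jx'-\Phi^jx|\leq2\varrho$ for all $0\leq j\leq n$. Using \eqref{e:lin} forward and backward from time $k$, we get $|\zeta_j|\leq2\varrho e^{-2\eps n}$ for all these $j$, whence $x'\in U(x)$. By connectedness, the whole set lies in $U(x)$. Since $|\det L_k|\geq M^{-2}$ and $\lambda_2\leq\log m$, for either choice of $k$ we obtain
\begin{equation}\label{e:U}
|U(x)|\geq c\varrho^2e^{-4\eps n}e^{-2\lambda_1(n-k)}m^{-2k}\geq c\,e^{-n/2}e^{-\lambda_1n}m^{-n}.
\end{equation}

Next, let $x,x'$ be marked points of $\gamma_I$ with $|x-x'|\geq e^{-\lambda_1n}$. Then $U(x)$ and $U(x')$ are disjoint. Otherwise \eqref{e:lin} holds for all $j<n$. If $\chi>0$, then $\zeta_0$ lies in the cone of slopes at most $1$, and by \eqref{e:lin} so do all $\zeta_j$. If $\chi=0$, then $\Lambda$ is scalar. In both cases $|\zeta_n|\geq\frac14e^{\lambda_1n}|\zeta_0|$. Hence $|\Phi^nx'-\Phi^nx|\geq ce^{-\eps n}>2\varrho$, a contradiction.

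By Step 2 and \eqref{e:bilip}, $\gamma_I$ contains at least $c\eta\delta e^{\lambda_1n}$ marked points at mutual distance at least $e^{-\lambda_1n}$. Their sets $\Phi^nU(x)$ are disjoint and lie within distance $1$ of $\Phi^n\gamma_I$. As $\Phi^n$ multiplies areas by $m^{2n}$, \eqref{e:U} shows that their total area is at least $c\eta\delta\,m^ne^{-n/2}$. This tends to infinity, which proves the claim. We fix $n$ such that
\begin{equation}\label{e:long}
\diam\Phi^n\gamma_I\geq1+2\|h-{\rm id}\|_\infty .
\end{equation}

\smallskip\noindent\emph{Step 5: the limit.}
Let $W_N$ be the union of the remaining segments. Let $\mu_N$ be the image of Lebesgue measure on $W_N$ under the map which sends each point of $I$ to $\gamma_I$. Its mass lies in $[\eta/2,1]$. It is carried by the compact set of curves which start in $[0,1]^2$ and satisfy \eqref{e:bilip} and \eqref{e:long}. Let $\mu$ be a weak limit point of $\mu_N$. Since $h\circ\Phi^n=m^nh$, \eqref{e:long} gives (ii).

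The image of $\mu_N\otimes dt$, projected to $\T^2$, is $F^N_\#({\bf 1}_{W_N}dx)$. Its density is thus at most $1$, and its mass outside $E$ is $|W_N\setminus E|$. Each point of $W_N$ lies in a horizontal or vertical dyadic interval, of length tending to $0$, in which $E$ has density at least $\eta$. By Lebesgue's density theorem on lines, $|W_N\setminus E|\to0$. Passing to a weak-$*$ limit of the densities gives (i).
\end{proof}

\section{Non-existence at and above the threshold}\label{s:non}

Suppose that $F$ is not ergodic. Then $\T^2$ is the disjoint union of two invariant Borel sets $E_1,E_2$ of positive measure. Let $\mu_1,\mu_2$ be given by Proposition~\ref{p:curves}. We will see that curves of the two families cannot meet, that their images under $h$ must therefore be parallel segments, and that this forces them to meet after all.

\begin{lemma}\label{l:disj}
For $\mu_i$-a.e.\ $\gamma_i$ and every $n\geq0$, we have $\mathcal H^1(\Phi^n\gamma_i\setminus E_i)=0$. For $\mu_1\otimes\mu_2$-a.e.\ $(\gamma_1,\gamma_2)$ and every $v\in V$, the arcs $\gamma_1$ and $g_v\gamma_2$ are disjoint.
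\end{lemma}

\begin{proof}
Mollify $\Phi^n$. By (i), along a subsequence the gradients converge in $L^1$ on $\mu_i$-a.e.\ curve. Hence $\Phi^n\circ\gamma$ is absolutely continuous, with speed at most $|D\Phi^n|\circ\gamma$. Let $K$ be a ball containing all the curves. By (i) again, the $\mu_i$-integral of the length measures of the arcs $\Phi^n\gamma$ has density at most
\[
\omega_i=m^{-2n}\big({\bf 1}_{E_i\cap K}|D\Phi^n|\big)\circ\Phi^{-n}.
\]
This function belongs to $L^2$ and vanishes a.e.\ outside $E_i$, which proves the first assertion.

If two arcs of diameter at least $2r$ meet at a point, each has length at least $r$ in the ball of radius $r$ around it. So, for $k\in\Z^2$, the pairs for which $\Phi^n\gamma_1$ and $\Phi^n\gamma_2+k$ meet and have diameter at least $2r$ have measure at most
\[
r^{-2}\iint_{|x-y|\leq2r}\omega_1(x)\,\omega_2(y-k)\,dx\,dy .
\]
As $r\to0$ this tends to $4\pi\int\omega_1(x)\omega_2(x-k)\,dx=0$. By \eqref{e:deck}, this is the second assertion for $v=m^{-n}k$.
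\end{proof}

The path $h\circ\gamma$ could a priori fill an open set, so the next step needs some care.

\begin{lemma}\label{l:par}
Let $\gamma_1,\gamma_2$ be simple arcs such that $\gamma_1\cap g_v\gamma_2=\emptyset$ for all $v\in V$, and such that the paths $c_i=h\circ\gamma_i$ are non-constant. Then $c_1$ and $c_2$ lie in parallel lines.
\end{lemma}

\begin{proof}
The hypotheses are symmetric in the two arcs. Suppose first that a non-constant subpath of one of the $c_i$ lies in a line. In suitable orthogonal coordinates, say, $c_2(J)$ is a horizontal segment. If $c_1$ is not horizontal, it has a subpath $c_1(I)$ with positive vertical extent and with horizontal extent smaller than that of $c_2(J)$. Choose $v\in V$ such that $c_2(J)+v$ extends strictly beyond $c_1(I)$ to the left and to the right, while $c_1(I)$ extends strictly above and below $c_2(J)+v$. For large $n$ the same is true of $h_n\gamma_2(J)+v$ and $h_n\gamma_1(I)$. These arcs then cross a common rectangle, one horizontally and the other vertically, so they meet. By \eqref{e:deck} this contradicts the hypothesis. Thus $c_1$ is horizontal, and by symmetry so is all of $c_2$.

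It remains to exclude that no non-constant subpath of $c_1$ or $c_2$ lies in a line. Assume that this is the case. We claim that
\begin{equation}\label{e:dense}
\textstyle\bigcup_{v\in V}g_v\gamma_2(J)\ \text{ is dense in }\R^2\text{ whenever }c_2\text{ is non-constant on }J .
\end{equation}
Otherwise this set misses an open disc $O$. Given $\eta>0$, we shrink $O$ so that $\diam h(O)<\eta$. For large $n$, the connected open set $h_n(O)$ has diameter less than $\eta$ and area $|O|>m^{-2n}$. It therefore contains a path whose endpoints differ by some $v_0\in m^{-n}\Z^2\setminus\{0\}$. The translates of this path by $\Z v_0$ form a periodic curve. This curve lies in a strip of width $\eta$ and separates the two sides of the strip. By \eqref{e:deck}, all its translates by $m^{-n}\Z^2$ miss the connected set $h_n\gamma_2(J)$. Hence $h_n\gamma_2(J)$ lies in a strip of width $\eta+m^{-n}$. Letting $n\to\infty$ and then $\eta\to0$, we find that $c_2(J)$ lies in a line. This proves \eqref{e:dense}.

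Since $c_1$ contains three non-collinear points, we can choose orthogonal affine coordinates $(x,y)$, an interval $I$ and $d>0$ such that
\[
\max_I\,y\circ c_1=0,\qquad y\circ c_1<-3d\ \text{ at both endpoints of }I .
\]
Since $y\circ c_2$ is non-constant, after possibly reversing $\gamma_2$ we can choose $J=[t_0,t_1]$ and $\eta>0$ with
\[
\diam c_2(J)<d,\qquad y(c_2(t_1))-y(c_2(t_0))=5\eta .
\]
In particular $\eta<d/5$. Let $J_0$ be an initial subinterval of $J$ with $0<\diam c_2(J_0)<\eta$, and fix $n$ with $|h_n-h|<\eta/4$.

The simple arc $h_n\gamma_1(I)$ has an excursion above the line $\{y=-2d\}$ which reaches $\{y>-\eta\}$. Together with a segment of this line, it bounds a Jordan domain $D\subset\{-2d<y<\eta\}$, and $D\cap\{y>-\eta\}$ is open and non-empty. By \eqref{e:dense} there is $v$ such that $\sigma=h_n\circ g_v\circ\gamma_2$ visits this open set at some time in $J_0$. Now $|\sigma-(c_2+v)|<\eta/4$. Hence $y\circ\sigma>-2d$ on $J$, and $y(\sigma(t_1))>\eta$. Thus $\sigma$ leaves $D$ without touching the line, so it meets $h_n\gamma_1$. This is a contradiction.
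\end{proof}

\begin{lemma}\label{l:over}
Let $\sigma_1,\sigma_2$ be simple arcs whose images under $h$ lie in the same line and contain a common non-degenerate segment. Then $\sigma_1\cap\sigma_2$ contains a non-degenerate arc.
\end{lemma}

\begin{proof}
Choose orthogonal affine coordinates in which the segment is $[-4d,4d]\times\{0\}$. Fix $n$ such that $h'=h\circ h_n^{-1}$ satisfies $|h'-{\rm id}|<d$. Each $h_n\sigma_i$ contains a subarc $\Gamma_i$ which joins the two sides of the strip $\Sigma=\{|x|<3d\}$ and otherwise lies in $\Sigma$. By the Jordan curve theorem, $\Sigma\setminus\Gamma_i$ has an upper and a lower component, and every point of $\Gamma_i$ is in the closure of both.

Let $z$ be a point of $\{|x|<d\}$ with $y(h'(z))>0$, and take a long vertical segment going up from $h'(z)$. Its preimage under $h'$ is connected and contains $z$. It lies in $\Sigma$, misses $\Gamma_1\cup\Gamma_2$, and contains points higher than both arcs. So $z$ lies above both arcs. Likewise, $z$ lies below both if $y(h'(z))<0$. The set $\{y\circ h'=0\}$ is null, because $h'$ preserves measure. Thus a.e.\ point of $\{|x|<d\}$ is on the same side of $\Gamma_1$ as of $\Gamma_2$.

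A small disc around a point of $\Gamma_1\setminus\Gamma_2$ in $\{|x|<d\}$ would lie on one side of $\Gamma_2$ and meet both sides of $\Gamma_1$ in open sets. Hence there is no such point, that is, $\Gamma_1\cap\{|x|<d\}\subset\Gamma_2$.
\end{proof}

We can now reach the contradiction. By Lemmas~\ref{l:disj} and~\ref{l:par} and Fubini's theorem, there is a single direction such that $h(\gamma_i)$ is a non-degenerate segment in that direction for $\mu_i$-a.e.\ $\gamma_i$, $i=1,2$. We take it as the horizontal direction of orthogonal coordinates $(x,y)$. Choose non-degenerate intervals $I_i$ and compact families $\mathcal K_i$ of such curves, with $\mu_i(\mathcal K_i)>0$, so that for every $\gamma\in\mathcal K_i$:
\begin{itemize}
\item the first assertion of Lemma~\ref{l:disj} holds;
\item the horizontal projection of $h(\gamma)$ contains $I_i$.
\end{itemize}
Let $Y_i$ be the compact set of the heights of the segments $h(\gamma)$, $\gamma\in\mathcal K_i$. By (i), and since $h$ preserves measure, $h(\gamma(t))$ has an absolutely continuous law under $\mu_i\otimes dt$. So $Y_i$ has positive measure. By Steinhaus' theorem, $Y_1-Y_2$ contains an interval.

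Since $V$ is dense, there is $v\in V$ whose vertical component lies in $Y_1-Y_2$ and whose horizontal component lies in the interior of $I_1-I_2$. Then, for suitable $\gamma_i\in\mathcal K_i$, Lemma~\ref{l:over} applies to $\gamma_1$ and $g_v\gamma_2$. Write $v=m^{-n}k$ with $k\in\Z^2$. The arcs $\Phi^n\gamma_1$ and $\Phi^n\gamma_2+k$ share a set of positive length. Almost every point of this set belongs to both $E_1$ and $E_2$, which is absurd. In view of \eqref{e:inv}, this establishes the following.

\begin{theorem}\label{t:erg}
Let $s>1$, $s\geq1+2/p$ and $m\geq2$. Let $u$ be divergence-free and bounded in $W^{s,p}(\T^2)$ for $0\leq t\leq1$, with flow $X_t$. Then the map $x\mapsto mX_1(x)$ of $\T^2$ is ergodic for Lebesgue measure. Consequently, a bounded solution of \eqref{e:cont} with $\rho(1,x)=\rho(0,mx)$ is constant.
\end{theorem}

By a change of time scale, the same holds on any interval $[0,T_1]$. We combine this with Theorem~\ref{t:exist} and with the lower bounds in~(a). For $s<1$ we apply the rescaling argument of \cite{acm} to the first step of Theorem~\ref{t:exist}. The outcome is our main result.

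\begin{theorem}\label{t:main}
Let $m\geq2$, $s\geq0$ and $1\leq p\leq\infty$, with $(s,p)\neq(1,\infty)$. Self-similar solutions with a velocity field bounded in $W^{s,p}(\T^2)$ uniformly in time exist if and only if $s<1+2/p$. More precisely:
\begin{itemize}
\item[(1)] If $s<1$, they can mix perfectly in finite time, as in \cite{acm}.
\item[(2)] If $1\leq s<1+2/p$, they can have values $\pm1$, a time-periodic velocity field, and exponential decay of both mixing scales. If $s>1$ or $p>1$, no faster rate is possible.
\item[(3)] If $s\geq1+2/p$, no non-constant bounded datum $\bar\rho$ can be carried into $\bar\rho(m\,\cdot)$ in finite time.
\end{itemize}
\end{theorem}

\begin{remark}
Consider a self-covering of $\T^2$ of class $C^{1,\theta}$, $\theta>0$, which has constant Jacobian and is homotopic to $x\mapsto mx$. Its lift satisfies the conclusions of Lemma~\ref{l:reg} for large $q$. The proof above therefore shows that every such map is ergodic, with no hyperbolicity assumption.
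\end{remark}

\begin{remark}
Neither argument covers Lipschitz velocity fields. The construction of Section~\ref{s:constr} cuts material lines, while a Lipschitz flow need not satisfy \eqref{e:besov}, on which the distortion estimate \eqref{e:dist} rests. By \cite{and}, $F$ is still topologically transitive in this case. So a self-similar datum with values $\pm1$, if one exists, cannot equal $1$ a.e.\ on one disc and $-1$ a.e.\ on another.
\end{remark}

\end{document}
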